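# Generative AI and Copyright in the Long Run: The Limits of Royalties and a Parity Rule for AI Output

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generative AI learns from human creators, and as it improves, fewer of them work without it. Copyright law can protect the supply of training data by requiring payment for training (the fair use standard) or by limiting the protection of AI output (AI-copyrightability). We determine which lever works in the long run, in an infinite-horizon extension of Yang and Zhang (2024). When older models eventually become free, the answer turns on one threshold for AI-copyrightability. Above it, model quality stalls under every self-financing compensation scheme. If the law can go below it, a policy with no compensation keeps the welfare loss within a constant factor of an omniscient planner's, for every learning curve and horizon. In the Yang–Zhang specification, the threshold is the *parity* level at which an AI work earns less than a human work by exactly the cost that AI saves. Under a participation condition, generous fair use with parity protection is the only fixed regime that is efficient in the long run, and it too has a constant-factor guarantee. For adaptive regulation with an unknown horizon, the best possible asymptotic factor is $\mathrm e/(\mathrm e-1)$.

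**Keywords:** generative AI, copyright, fair use standard, AI-copyrightability, training data, competitive analysis

## 1. Introduction

Generative AI competes with the people whose work trains it. Each improvement in a model leads some writers and illustrators to adopt it, which shrinks the flow of human work available to the next model. Two copyright questions bear on whether this process exhausts itself.

The first is whether AI companies must pay for the works they train on. Litigation, licensing agreements and proposals for collective management all concern this *fair use standard*. The second is whether works made with AI deserve protection. The United States has refused to register purely AI-generated works, while Chinese courts have protected images produced from prompts. Such *AI-copyrightability* affects how attractive it is to give up human creation.

Yang and Zhang (2024) study the two questions together over two periods. Their numerical results for scarce data favor a positive royalty, and identify the fair use standard as the more effective lever. They recommend that policy adapt to technology and market conditions. They also expect scarcity to become more relevant as the technology matures. This raises the question that a two-period model cannot settle: which copyright policies keep AI improving, at an acceptable social cost, when the cycle of creation and training repeats indefinitely?

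We answer it by comparing each policy with a planner who knows the future and dictates every creator's choice. There are three main findings.

First, a threshold for AI-copyrightability decides whether long-run efficiency is possible. If protection stays above the threshold, no self-financing royalty, revenue share or intermediary prevents a stall (Theorem 1). A company can charge only for its lead over the best free model, and those leads have a finite sum. The cost of keeping creators away from a good model recurs forever. If the law can go below the threshold, generous fair use and occasional reductions in protection come within a constant factor of the planner's loss (Theorem 2). Both results allow general creator heterogeneity.

Second, in the Yang–Zhang specification, the threshold is
$$\phi^\dagger=1-\frac{c_H-c_A}{\beta},$$
where $c_H-c_A$ is the cost that AI saves and $\beta$ is the income from a successful human work. Provided a perfect model attracts all creators at this level, generous fair use with protection $\phi^\dagger$ is the unique fixed regime that is efficient in the long run (Theorem 3). It requires no knowledge of the learning curve, yet its loss is within a constant factor of the planner's at every horizon, up to an additive constant.

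Third, we measure the value of adapting policy (Theorem 4). A regulator who knows the horizon and the learning curve matches the planner asymptotically. One who knows neither can guarantee the factor $\mathrm e/(\mathrm e-1)$, and no better. Neither needs royalties.

## 2. Related Literature

Our work belongs first to the economics of copyright for generative AI. The creators' problem, the two levers and the competitive firm come from Yang and Zhang (2024). They show that a sufficiently good model ends human creation under generous fair use, and that stronger AI-copyrightability then lowers next-period quality. The level $\phi^\dagger$ is where their cutoff for the end of human creation equals one. Our contribution is the long-run impossibility, uniqueness and optimality results. These do not contradict their two-period findings, because in two periods the next model's lead accounts for the entire future value of data.

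Gans (2026) compares copyright regimes when licensing negotiations are infeasible. Dai et al. (2026) identify a dynamic failure in which good models homogenize their own training data, and propose an intermediary that restores efficiency in their setting. Theorem 1 identifies a financing limit for any intermediary once older models are free. Achim (2026) finds in a one-shot game that compensation can be commercially infeasible, and that restricting outputs can raise both human production and AI accuracy. His output right limits similarity to existing works. Luo et al. (2026) show that compensation can increase displacement, and Chaimanowong (2026) poses optimal multi-period compensation as a research direction. To our knowledge, this literature contains no guarantee against the dynamic first best that holds across learning curves and horizons.

A second strand preserves human knowledge by restricting AI itself, through withheld answers (Taitler and Ben-Porat 2025) or reduced precision (Acemoglu et al. 2026). Our policies always release the best model. The observation that imitation limits the return on a quality increment is familiar from cumulative innovation (O'Donoghue et al. 1998).

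Finally, we borrow methods from online optimization. The charging argument for Theorem 3 follows the cost-balancing analysis of Levi et al. (2007). The constant $\mathrm e/(\mathrm e-1)$ comes from ski rental (Karlin et al. 1994), and decomposing a convex rent into elementary rental problems follows Lotker et al. (2012). In our setting, the curve is revealed only as data accumulate, and purchases must be induced through creators' incentives. All arguments are given in full.

## 3. Model

Time runs over periods $t=1,2,\dots$. The players are a regulator, creators and an AI company.

### 3.1. Regulator

The regulator chooses AI-copyrightability $\phi_t\in[\underline\phi,1]$, where $\underline\phi\ge0$ is the lowest attainable protection. It also determines how training data are paid for. A *fixed regime* $(f,\phi)$ holds protection at $\phi$ and charges $f\ge0$ per unit of data used in training. *Generous fair use* means $f=0$.

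### 3.2. Content Creators

A mass $M_t\in[1,M]$ of creators is active for one period. Their types $\theta$ have distribution $F$ on an arbitrary space. A work succeeds with probability $x(\theta)$ under human creation, and with probability $a(\theta,X)$ under AI creation with a model of quality $X\in[0,1]$. The respective costs are $c_H(\theta),c_A(\theta)\in[0,1]$.

A success has social value one, of which a human author captures $\beta\in(0,1)$. Before transfers, human creation, AI creation and inactivity pay
$$u_H=\beta x-c_H,\qquad u_A=\phi_t\beta a(\theta,X)-c_A,\qquad u_N=0.$$
Ties may be broken arbitrarily.

**Assumption 1.** We have $\int x\,dF>0$, and there are constants $0<d\le\lambda\le1$ such that, for every type:

1. $\lambda(X'-X)\le a(\theta,X')-a(\theta,X)\le X'-X$ whenever $X\le X'$;
2. $a(\theta,1)\ge x(\theta)$ and $\beta a(\theta,1)-c_A\ge\max\{\beta x-c_H,0\}+d$.

Thus a perfect model with full protection would attract everyone.

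The *baseline specification* is that of Yang and Zhang, with a more general skill distribution. The type is $x\in[0,1]$, with density between positive constants $\underline\mu$ and $\overline\mu$, and $a=\lambda X+(1-\lambda)x$. Costs are common to all creators, with $c_A<c_H<\beta$. We add the condition $c_A<\lambda\beta$ and write $\Delta=c_H-c_A$. Assumption 1 then holds with $d=\min\{\Delta,\lambda\beta-c_A\}$.

### 3.3. AI Company

Only successful human works are useful for training. Their flow is $h_t=M_t\int_{\text{human}}x\,dF$, and the stock evolves as $D_1=0$, $D_{t+1}=D_t+h_t$.

Training on $D$ units gives quality $g(D)$. The *learning curve* $g:[0,\infty)\to[0,1)$ is continuous, strictly increasing and tends to one. Legacy data are absorbed into $g(0)$. The best available quality $X_t$ is nondecreasing, with $X_t\le g(D_t)$ and $X_t=g(0)$ for $t\le1$. We write $\varepsilon(D)=1-g(D)$ and $\varepsilon_t=1-X_t$ for the model's error.

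Under generous fair use, competition gives $X_t=g(D_t)$ and a price of zero, as in Yang and Zhang. Otherwise we allow any *compensation scheme*. A scheme offers contracts specifying a creation mode, a model of quality at most $X_t$, and an expected net transfer $\tau$ to the creator, payable at any date. Contracts may depend on types and history. We impose two conditions.

**Assumption 2.** There are finite constants $L\ge1$, an integer, and $B\ge0$ such that:

1. *Older models are free.* A creator may refuse all contracts and choose any mode without a transfer, using the model of quality $X_{t-L}$.
2. *The scheme is self-financing.* Over the whole horizon, total payments to creators are at most $B$ plus total collections from them.

Repeating the Yang–Zhang game gives the case $L=1$, $B=0$. Their firm maximizes $\phi\beta\lambda X_t-p_t$, where $p_t$ is its price, subject to breaking even. Since $(X_{t-1},0)$ is feasible, its offer is at least as good as free use of the previous model. Assumption 2 also admits monopoly pricing during a temporary lead, collective licensing, and interest-free saving and borrowing.

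### 3.4. Welfare

A creator generates surplus $x-c_H$, $a(\theta,X)-c_A$ or zero, according to her mode. Her *loss* is the shortfall from $a(\theta,1)-c_A$. Let $\ell_t$ be the total loss in period $t$, and let $R_T=\sum_{t\le T}\ell_t$. Transfers cancel, so minimizing $R_T$ maximizes social welfare.

A *feasible allocation* assigns modes to creators subject only to the data and training technology. Let $R_T^*$ be the infimum of $R_T$ over feasible allocations. This is the loss of a planner who knows $T$, $g$ and all market sizes, and faces no incentive or budget constraint.

An outcome is *efficient in the long run* if $R_T=o(T)$. It has *linear loss* if $\liminf R_T/T>0$.

## 4. Equilibrium Analysis

This section develops the bounds used in the policy analysis. Proofs are in the Appendix.

### 4.1. The Cost of Errors and Data

**Lemma 1.** *Every feasible allocation satisfies $\ell_t\ge d\max\{M_t\varepsilon_t,h_t\}$. Moreover, $R_T^*=o(T)$.*

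Society therefore pays both for a model's errors and for the human work that corrects them. The planner makes the average of both costs vanish.

### 4.2. The Revenue Available for Compensation

**Lemma 2.** *Under any compensation scheme, total payments to creators are at most $K:=B+\beta LM$.*

An improvement benefits every later user, but it can be sold for only $L$ periods. The bound does not depend on how long the industry operates.

### 4.3. Content Creation and the Parity Level

Define the largest advantage of human creation against a perfect, free model:
$$G(\phi)=\operatorname*{ess\,sup}_\theta\Big[\beta x-c_H-\max\{\phi\beta a(\theta,1)-c_A,\,0\}\Big].$$
This function is nonincreasing. In the baseline, the bracket increases in $x$, so
$$G(\phi)=\min\{\beta-c_H,\ \beta(\phi^\dagger-\phi)\},\qquad \phi^\dagger=1-\Delta/\beta. \tag{1}$$
At the *parity level* $\phi^\dagger$, the most skilled creator is indifferent between her own work and a perfect model. We say that *coverage* holds if the least skilled creator is then willing to use that model:
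$$\lambda(\beta-\Delta)\ge c_A. \tag{2}$$
Let $\kappa=\lambda(\beta-\Delta)/[\lambda(\beta-\Delta)+\Delta]$. At parity and without transfers, substitution gives
$$u_H-u_A=[\lambda(\beta-\Delta)+\Delta]\,\big(\kappa\varepsilon_t-(1-x)\big). \tag{3}$$
The range of skills that prefers human to AI creation is thus proportional to the model's error.

**Proposition 1.** *Consider the baseline with coverage and generous fair use. There are constants $A,b>0$, depending only on $\beta,\lambda,c_H,c_A,\underline\mu,\overline\mu$, such that in a period with protection $\phi$ and $\xi=|\phi-\phi^\dagger|$,*
$$\ell_t\le AM_t(\varepsilon_t+\xi),\qquad h_t\ge bM_t\Big(\varepsilon_t-\frac{\xi}{\kappa\Delta}\Big).$$

## 5. Impact of Copyright Policies

We take each lever in turn in the general model. We then study their interaction and the role of technology in the baseline.

### 5.1. Fair Use Standard

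**Theorem 1 (compensation cannot prevent a stall).** *Suppose $\gamma:=-G(\phi)>0$ and $\phi_t\ge\phi$ for all $t$. Under every compensation scheme, $\sup_tX_t<1$ and the loss is linear. More precisely, if $X_t$ first reaches $1-\gamma/2$ in period $t_0$, then*
$$\sup_tD_t\le D_{t_0}+LM+2K/\gamma. \tag{4}$$

Once the free model is good enough, every human creator must be paid at least $\gamma/2$, and Lemma 2 limits how many can be. Better attribution or stronger bargaining rights cannot relax this constraint.

If the initial model already has quality $1-\gamma/2$, then $D_{t_0}=0$ and the ceiling is common to all schemes. A regulator who starts with a weaker model could forbid training, let works accumulate, and release them later. This can raise the ceiling, but Theorem 1 covers that policy too.

### 5.2. AI-Copyrightability

Let $E_t=\sum_{j<t}M_j\varepsilon_j$ be the accumulated error. The *moratorium rule* sets $\phi_t=\underline\phi$ when $D_t<E_t$, and $\phi_t=1$ otherwise.

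**Theorem 2 (limiting AI-copyrightability suffices).** *If $G(\underline\phi)>0$, generous fair use with the moratorium rule gives*
$$R_T\le C(R_T^*+1)\qquad\text{for all }T.$$
*The constant $C$ does not depend on the learning curve or on the sequence of market sizes in $[1,M]$.*

Apart from the boundary case $G(\underline\phi)=0$, Theorems 1 and 2 characterize when long-run efficiency is attainable. It is attainable exactly when $G(\underline\phi)>0$, and then no compensation is needed.

The characterization also addresses imperfect detection, which Yang and Zhang leave open. Suppose an AI work passed off as human is detected with probability $\pi$, in which case it receives protection $\phi_t$. Undetected works receive full protection and remain useless for training. The effective floor is then $1-\pi(1-\underline\phi)$. By (1), long-run efficiency is attainable in the baseline if $\pi(1-\underline\phi)>\Delta/\beta$, and impossible under the reverse strict inequality.

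### 5.3. Interaction of the Two Levers

Courts cannot easily revise protection every period. The next result identifies when they need not.

**Theorem 3 (the parity rule).** *Consider the baseline.*

1. *A fixed regime $(f,\phi)$ is efficient in the long run if and only if $f=0$, $\phi=\phi^\dagger$ and coverage holds. In every other case its loss is linear. A constant $\phi\ne\phi^\dagger$ has linear loss under every compensation scheme.*
2. *Under coverage, the regime $(0,\phi)$ satisfies*
$$R_T\le C\big(R_T^*+1+|\phi-\phi^\dagger|\,T\big)\qquad\text{for all }T,$$
*where $C$ depends only on $\beta,\lambda,c_H,c_A,\underline\mu,\overline\mu$ and $M$.*

Above parity, data dry up. Below it, society pays indefinitely for human work that a model could do more cheaply. At parity, the market supplies data in proportion to the remaining error, which balances the two costs in Lemma 1. The last term in the bound shows that a small mistake in setting $\phi$ has a proportionally small average cost. If coverage fails and $\underline\phi<\phi^\dagger$, efficiency remains attainable by Theorem 2, but no fixed regime attains it.

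The guarantees also hold for every discount factor at once.

**Corollary 1.** *Under the moratorium rule of Theorem 2, or under $(0,\phi^\dagger)$ with coverage, every feasible allocation with losses $\ell'_t$ and every $\delta\in(0,1)$ satisfy*
$$\sum_t\delta^{t-1}\ell_t\le C\Big(\sum_t\delta^{t-1}\ell'_t+1\Big).$$

### 5.4. Impact of Technological Factors

We first let technology change and data become obsolete. Replace $g$ by arbitrary nondecreasing curves $g_t:[0,\infty)\to[0,1]$. Let $D_{t+1}=(1-\zeta_t)(D_t+h_t)$ for arbitrary $\zeta_t\in[0,1]$, and drop the requirement that quality be nondecreasing. The planner knows all these quantities in advance.

**Proposition 2.** *In the baseline with coverage, the regime $(0,\phi^\dagger)$ satisfies $R_T\le C(R_T^*+\Lambda_T)$ in this environment, where*
$$\Lambda_T=\sum_{t\le T}M_t\,[g_t(D_t+h_t)-g_t(D_t)]$$
*and $C$ is independent of $(g_t,\zeta_t)$. The term $\Lambda_T$ can be omitted if one period's data never remove more than half of the remaining error.*

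So the guarantee does not depend on the model ever approaching perfection.

We now return to a fixed curve without obsolescence and compute exact constants. Write $\mu$ for the skill density at $x=1$, and define
$$V(T)=\min_{D\ge0}\{\Delta D+\lambda T\varepsilon(D)\},\qquad s=\mu\kappa\Delta/\lambda.$$

**Theorem 4 (the value of adaptation).** *Consider the baseline with $M_t=1$, concave $g$, a density continuous at one, strict inequality in (2), and $\underline\phi<\phi^\dagger$.*

1. *We have $R_T^*\sim V(T)$. Generous fair use with protection tailored to $T$ and $g$ achieves $R_T\sim R_T^*$.*
2. *There is a policy with generous fair use that uses neither the horizon nor values of $g$ beyond the current stock, and satisfies, for every such $g$,*
$$\limsup_{T\to\infty}R_T/R_T^*\le \mathrm e/(\mathrm e-1).$$
*For some such $g$, no infinite feasible allocation has a smaller upper limit.*
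3. *Under $(0,\phi^\dagger)$, the supremum over $g$ of $\limsup R_T/R_T^*$ is $1+\max\{s,1/s\}$. If $\varepsilon(D)\sim\varepsilon_0D^{-\alpha}$ with $\alpha>0$, then*
$$\frac{R_T}{R_T^*}\longrightarrow\Big(1+\frac1s\Big)s^{1/(1+\alpha)}\Big(\frac{\alpha}{1+\alpha}\Big)^{\alpha/(1+\alpha)}. \tag{5}$$
*If $\varepsilon(D)=\varepsilon_0\mathrm e^{-kD}$ with $k>0$, the limit is $1+1/s$.*

Yang and Zhang's numerical examples use uniform skills, $c_H=0.3$, $c_A=0.05$ and $\lambda=\beta=0.6$. Coverage holds, $\phi^\dagger=7/12$ and $s\approx0.19$. The limiting loss ratios under parity are as follows.

| Learning curve | Limit of $R_T/R_T^*$ |
|---|---|
| Power law, $\alpha=0.095$ (Kaplan et al. 2020) | 1.11 |
| Power law, $\alpha=0.28$ (Hoffmann et al. 2022) | 1.23 |
| Exponential (Yang and Zhang 2024) | 6.26 |

These figures are illustrative, since the two exponents were estimated for prediction loss rather than creative success. Every other fixed regime has an infinite limiting ratio.

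## 6. Concluding Remarks

When older models become free, payment for training has a finite lifetime budget and cannot sustain an unending flow of data. Limiting the protection of AI output can do so. In the baseline, the appropriate fixed limit depends only on the cost saved by AI and the income from a successful work.

These conclusions concern total welfare, and leave open whether creators should be paid on distributive grounds. Theorem 1 requires a bounded market and a finite lead over free models. It does not cover a permanent monopoly, a perpetual subsidy or an interest-bearing endowment. Like Yang and Zhang, we assume that only human work improves the model and that creators do not depress one another's prices. Relaxing either assumption could move or remove the threshold, and both extensions merit study.

## References

Acemoglu D, Kong D, Ozdaglar A (2026) AI, human cognition and knowledge collapse. NBER working paper.

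Achim P (2026) Learning to compete: Intellectual property and generative AI. arXiv:2612.15389.

Chaimanowong W (2026) Content platform GenAI regulation via compensation. arXiv:2604.06194.

Dai Y, Farboodi M, Golrezaei N, Shahshahani S (2026) Market design for AI: Beyond the copyright binary. arXiv:2606.12260.

Gans JS (2026) Copyright policy options for generative artificial intelligence. *J. Law Econom.* 69(1).

Hoffmann J, et al. (2022) Training compute-optimal large language models. arXiv:2203.15556.

Kaplan J, et al. (2020) Scaling laws for neural language models. arXiv:2001.08361.

Karlin AR, Manasse MS, McGeoch LA, Owicki S (1994) Competitive randomized algorithms for nonuniform problems. *Algorithmica* 11(6).

Levi R, Pál M, Roundy RO, Shmoys DB (2007) Approximation algorithms for stochastic inventory control models. *Math. Oper. Res.* 32(2).

Lotker Z, Patt-Shamir B, Rawitz D (2012) Rent, lease, or buy: Randomized algorithms for multislope ski rental. *SIAM J. Discrete Math.* 26(2).

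Luo L, Manzoor E, Yang N, Yao F (2026) Paying creators for training data can increase AI displacement. arXiv:2611.20204.

O'Donoghue T, Scotchmer S, Thisse JF (1998) Patent breadth, patent life, and the pace of technological progress. *J. Econom. Management Strategy* 7(1).

Taitler B, Ben-Porat O (2025) Selective response strategies for GenAI. *Proc. Internat. Conf. Machine Learning*.

Yang SA, Zhang AH (2024) Generative AI and copyright: A dynamic perspective. arXiv:2402.17801, draft of December 2025.

## Appendix: Proofs

Primed variables $D'_t,h'_t,\varepsilon'_t,R'_T$ refer to an arbitrary feasible allocation used for comparison.

### Proof of Lemma 1

Assumption 1 gives
$$a(\theta,1)-c_A\ge\max\{\beta x-c_H,0\}+d+(1-\beta)a(\theta,1)\ge\max\{x-c_H,0\}+d.$$
Hence a creator who does not use AI loses at least $d$. She loses at most $2$. An AI user loses at least $\lambda\varepsilon_t\ge d\varepsilon_t$, and at most $\varepsilon_t$ if she uses the best model. Since $\varepsilon_t\le1$ and $x\le1$, both lower bounds on $\ell_t$ follow.

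Assigning everyone to human creation for $n$ periods and to AI afterward gives
$$R_T^*\le2Mn+MT\varepsilon\Big(n\int x\,dF\Big).$$
Divide by $T$, and let $T$ and then $n$ tend to infinity. $\square$

### Proof of Lemma 2

An accepted contract for human creation or inactivity has $\tau\ge0$, because both modes are available without a contract. An accepted contract for AI creation with quality $X\le X_t$ satisfies
$$\phi_t\beta a(\theta,X)+\tau\ge\phi_t\beta a(\theta,X_{t-L}),$$
so $-\tau\le\beta(X_t-X_{t-L})$. Total collections are therefore at most
$$\beta M\sum_t(X_t-X_{t-L})\le\beta ML.$$
Assumption 2 completes the proof. $\square$

### Proof of Proposition 1

Moving protection from $\phi^\dagger$ to $\phi$ changes $u_A$ by at most $\xi$. The first factor in (3) is at least $\Delta$. Every human creator therefore has
$$1-x\le\kappa\varepsilon_t+\xi/\Delta\le(\varepsilon_t+\xi)/\Delta.$$

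At parity and with a perfect model, $u_A$ is affine in $x$. It is nonnegative at $x=0$ by (2), and equals $\beta-c_H$ at $x=1$. The actual payoff thus satisfies $u_A\ge(\beta-c_H)x-\varepsilon_t-\xi$. Every inactive creator has $x\le(\varepsilon_t+\xi)/(\beta-c_H)$.

AI users lose at most $\varepsilon_t$ and others at most $2$. The first inequality follows with
$$A=1+2\overline\mu\Big(\frac1\Delta+\frac1{\beta-c_H}\Big).$$

For the second, put $\nu=1-c_H/\beta\in(0,1)$ and $z=\kappa\varepsilon_t-\xi/\Delta\le1$. We may assume $z>0$. A type with $1-x<\nu z$ has $u_H>u_A$ by (3). It also has $x>1-\nu$, and so $u_H>0$. These types supply at least $M_t\underline\mu\nu z(1-\nu)$ units of data. Take $b=\underline\mu\kappa\nu(1-\nu)$. $\square$

### Proof of Theorem 1

Suppose $X_t$ first reaches $1-\gamma/2$ at $t_0$. For $t\ge t_0+L$, the free model has at least this quality. For almost every type, the better of inactivity and free AI creation then pays at least
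$$\max\{\phi\beta a(\theta,1)-c_A,0\}-\gamma/2\ \ge\ u_H+\gamma/2.$$
A creator who chooses human creation must therefore receive $\tau\ge\gamma/2$.

By Lemma 2, the total mass of such creators over all periods $t\ge t_0+L$ is at most $2K/\gamma$. Each supplies at most one unit of data. Periods $t_0,\dots,t_0+L-1$ supply at most $LM$ units. This proves (4), and hence $\sup X_t<1$.

If $X_t$ never reaches $1-\gamma/2$, then $\sup X_t<1$ directly. In either case, Lemma 1 gives $R_T\ge d(1-\sup X_t)T$. $\square$

### Proof of Theorem 2

Since $G(\underline\phi)>0$, a set $S$ of positive measure strictly prefers human creation at $\underline\phi$, whatever the model's quality. On $S$ we have $x>0$. Put $b_0=\int_Sx\,dF\in(0,1]$. Every moratorium period has $h_t\ge b_0M_t$.

We claim that
$$b_0E_t\le D_t+M\qquad\text{for all }t. \tag{6}$$
This holds at $t=1$. In a moratorium period, the left side grows by at most $b_0M_t$ and the right side by at least as much. In any other period, $b_0E_{t+1}\le E_t+M\le D_{t+1}+M$. This proves (6).

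Let $n$ be the last period up to $T$ with $D_n<D'_{T+1}$, or $n=0$ if there is none. By (6),
$$E_{n+1}\le(D'_{T+1}+M)/b_0+M.$$
For $n<t\le T$ we have $D_t\ge D'_t$, and so $\varepsilon_t\le\varepsilon'_t$. Applying Lemma 1 to the comparison allocation gives
$$E_{T+1}\le(1+1/b_0)(R'_T/d+M). \tag{7}$$

It remains to bound $R_T$ by $E_{T+1}$. Suppose there are $m\ge1$ moratoria up to $T$. At the last of them, $b_0(m-1)\le D_t<E_t\le E_{T+1}$. Each costs at most $2M$.

In a period with $\phi_t=1$ and $\varepsilon_t<d$, Assumption 1 implies that everyone uses AI, so $\ell_t\le M_t\varepsilon_t$. If instead $\varepsilon_t\ge d$, then $\ell_t\le2M_t\le2M_t\varepsilon_t/d$. Hence
$$R_T\le2M(1+E_{T+1}/b_0)+2E_{T+1}/d.$$
Substitute (7) and take the infimum over comparison allocations. $\square$

### Proof of Theorem 3(2) and Proposition 2

We work in the environment of Proposition 2, with any constant $\phi$ and $\xi=|\phi-\phi^\dagger|$. The one-period bounds of Lemma 1 and Proposition 1 still apply. Define
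$$P=\{t\le T:D_t+h_t\le D'_t+h'_t\},\qquad Z_t=(D'_t-D_t)_+.$$

For $t\in P$,
$$Z_{t+1}=(1-\zeta_t)(D'_t+h'_t-D_t-h_t)\le Z_t+h'_t-h_t.$$
For $t\notin P$, we have $Z_{t+1}=0\le Z_t$. Summing, with $Z_1=0$ and $Z_{T+1}\ge0$, gives $\sum_Ph_t\le\sum_Ph'_t\le R'_T/d$. By Proposition 1,
$$\sum_{t\in P}M_t\varepsilon_t\le\frac{R'_T}{bd}+\frac{\xi MT}{\kappa\Delta}.$$

For $t\notin P$, we have $D'_t<D_t+h_t$, so $\varepsilon'_t\ge1-g_t(D_t+h_t)$. Therefore
$$\sum_{t\notin P}M_t\varepsilon_t\le\sum_{t\le T}M_t\varepsilon'_t+\Lambda_T\le R'_T/d+\Lambda_T. \tag{8}$$
Add the two bounds, apply Proposition 1, and take the infimum over comparison allocations:
$$R_T\le A\Big[\Big(1+\frac1b\Big)\frac{R_T^*}{d}+\Lambda_T+\Big(1+\frac1{\kappa\Delta}\Big)\xi MT\Big].$$

Setting $\xi=0$ gives the bound in Proposition 2. If one period's data remove at most half the error, then $\varepsilon_t\le2\varepsilon'_t$ for $t\notin P$. The right side of (8) can then be replaced by $2R'_T/d$.

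With a fixed curve and no obsolescence, $\Lambda_T\le M\sum_t(X_{t+1}-X_t)\le M$. This proves Theorem 3(2). $\square$

### Proof of Theorem 3(1)

Sufficiency follows from part (2) and $R_T^*=o(T)$. We show that every other case has linear loss.

If $f>0$, Lemma 2 implies that the company trains on at most $K/f$ units in total. Thus $X_t\le g(K/f)<1$, and Lemma 1 applies. If $\phi>\phi^\dagger$, equation (1) and Theorem 1 apply.

If $\phi<\phi^\dagger$, types near $x=1$ strictly prefer human creation to a perfect, free model. If $\phi=\phi^\dagger$ and coverage fails, types near $x=0$ strictly prefer inactivity to it. In both cases there are $\gamma>0$ and a set $S$ with $F(S)>0$ whose members use AI only if paid at least $\gamma$.

By Lemma 2, a total mass of at most $K/\gamma$ of them does so. All the others lose at least $d$. Hence $R_T\ge d\,(F(S)T-K/\gamma)$. $\square$

### Proof of Corollary 1

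Multiply $R_T\le C(R'_T+1)$ by $(1-\delta)\delta^{T-1}$ and sum over $T$. Then use
$$(1-\delta)\sum_T\delta^{T-1}R_T=\sum_t\delta^{t-1}\ell_t$$
for both allocations. $\square$

### Proof of Theorem 4

Put $r(D)=\lambda\varepsilon(D)/\Delta$. Because $\varepsilon$ is positive and decreases to zero, $V(T)\to\infty$ and $V(T)=o(T)$. Under parity, $h_t\ge b\varepsilon(D_t)$, so $D_t\to\infty$. Remainder terms below may depend on $g$.

**Step 1: A lower bound for every allocation.** Fix $0<\eta<d/\Delta$. An AI user loses at least $\Delta r(D_t)$, and an inactive creator at least $d>\Delta\eta$. A human creator loses $\Delta+\lambda(1-x)\ge\Delta\eta+(1-\eta)\Delta x$. Consequently,
$$R_T\ge(1-\eta)\Delta D_{T+1}+\Delta\sum_{t\le T}\min\{r(D_t),\eta\}. \tag{9}$$
Since $r(D_t)\ge r(D_{T+1})$, this is at least $\min\{(1-\eta)V(T),\eta\Delta T\}$. Letting $T\to\infty$ and then $\eta\to0$ gives $\liminf R_T^*/V(T)\ge1$.

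**Step 2: Protection controls small data flows.** Under generous fair use, the level
$$\phi(z,\varepsilon)=\frac{\beta z-\Delta}{\beta[\lambda(1-\varepsilon)+(1-\lambda)z]}$$
makes type $z$ indifferent between human and AI creation. It is continuous and equals $\phi^\dagger$ at $(1,0)$. Near that point it lies in $(\underline\phi,1)$, and strict coverage gives $u_A>0$ for all types.

Since $u_H-u_A$ increases strictly in $x$, types above $z$ choose human creation and those below use AI. There are therefore $\bar\varepsilon,\bar h>0$ such that, whenever $\varepsilon_t\le\bar\varepsilon$, the regulator can induce any flow $h=\int_z^1x\,dF$ in $[0,\bar h]$. The resulting loss satisfies
$$\ell_t\le\Delta r(D_t)+(1+\omega(h))\Delta h,\qquad 1+\omega(h)=\frac{\Delta+\lambda(1-z)}{\Delta z}. \tag{10}$$
Here $\omega\ge0$, and $\omega(h)\to0$ as $h\to0$.

**Step 3: Part (1).** Let $D^\circ$ attain $V(T)$, and fix $h\in(0,\bar h]$. Use parity until $\varepsilon_t\le\bar\varepsilon$, at a loss of $O(1)$. Then induce flow $h$ until the stock reaches $D^\circ$, and flow zero afterward.

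During collection, the error terms in (10) sum to at most $\lambda\sum_{0\le j\le D^\circ/h}\varepsilon(jh)$. This is $o(V(T))$, because $D^\circ\le V(T)/\Delta$ and $\varepsilon(jh)\to0$. Thus
$$R_T\le(1+\omega(h))\Delta D^\circ+\lambda T\varepsilon(D^\circ)+o(V(T))\le(1+\omega(h)+o(1))V(T).$$
Letting $h$ decrease to zero sufficiently slowly with $T$, and using Step 1, proves part (1).

**Step 4: The policy in part (2).** Use parity until $\varepsilon_t\le\bar\varepsilon$, $3r(D_t)\le\bar h$, and the left derivative of $r$ at $D_t$ is at least $-1/4$. By convexity this happens in finite time, and it can be recognized from $g$ on $[0,D_t]$.

Restart the clock and measure data from this stock, so that $D_1=0$ and $r$ is shifted accordingly. The shift does not increase $\min_u\{u+Tr(u)\}$, which is therefore at most $V(T)/\Delta$.

Let $\sigma(u)\in(0,1/4]$ be minus the right derivative of $r$. It is nonincreasing, and $r(u)=\int_u^\infty\sigma$. The least minimizer $u_t$ of $u+tr(u)$ is the length of the interval $\{t\sigma>1\}$. Hence $u_t\to\infty$, and
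$$r(u_t)=\int\sigma\,\mathbf 1\{t\sigma\le1\}\,du,\qquad \sum_{t\le T}r(u_t)\le\int\min\{1,T\sigma\}\,du\le V(T)/\Delta. \tag{11}$$
The last integral equals $u_T+Tr(u_T)$.

For $v\in[0,1/4]$, put $\rho(v)=1/(1-\mathrm e^{2v-1})$. This function increases from $\mathrm e/(\mathrm e-1)$ and stays below $3$. Put $\rho_t=\rho(\min\{1/4,1/t\})$. In period $t$, the regulator finds the least minimizer $\hat u_t$ of $u+tr(u)$ on $[0,D_t]$ and induces
$$h_t=\rho_t\,r(\hat u_t)-r(D_t).$$
This flow lies in $[0,3r(0)]\subseteq[0,\bar h]$, and it uses only the observed part of the curve.

We show that $D_t\ge u_t$, so that $\hat u_t=u_t$. Writing $\sigma=\sigma(u)$, define
$$y_t(u)=\min\big\{1,\ (\rho(\sigma)-1)\big((1+\sigma)^{t-1}-1\big)\big\},\qquad Y_t=\int_0^\infty y_t\,du.$$
The integral is finite because $y_t$ is at most a constant multiple of $\sigma$. If $t\sigma>1$, then $\log(1+\sigma)\ge\sigma-\sigma^2/2$ gives
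$$(1+\sigma)^{t-1}\ge\mathrm e^{1-2\sigma}=\frac{\rho(\sigma)}{\rho(\sigma)-1},$$
so $y_t=1$. It follows that $Y_t\ge u_t$.

Where $y_t<1$, we have $t\sigma\le1$ and $y_{t+1}\le y_t+\sigma(y_t+\rho(\sigma)-1)$. Where $y_t=1$, also $y_{t+1}=1$. In both cases,
$$y_{t+1}-y_t+\sigma(1-y_t)\le\rho_t\,\sigma\,\mathbf 1\{t\sigma\le1\}.$$
Since $\sigma$ is nonincreasing and $0\le y_t\le1$, we have $\int\sigma y_t\le\int_0^{Y_t}\sigma$. Equivalently, $\int\sigma(1-y_t)\ge r(Y_t)$. Integrating the last display therefore gives
$$Y_{t+1}\le Y_t-r(Y_t)+\rho_t\,r(u_t).$$

Now $D_1=Y_1=0$. If $D_t\ge Y_t$, then $\hat u_t=u_t$ and $D_{t+1}=D_t-r(D_t)+\rho_tr(u_t)$. The map $u\mapsto u-r(u)$ is increasing, so $D_{t+1}\ge Y_{t+1}$. By induction, $D_t\ge u_t$ for all $t$.

By (10), $\ell_t\le(1+\omega(h_t))\rho_t\Delta r(u_t)$. As $u_t\to\infty$, we have $h_t\to0$, so $(1+\omega(h_t))\rho_t\to\mathrm e/(\mathrm e-1)$. Equation (11) and part (1) give the upper bound in part (2).

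**Step 5: The lower bound in part (2).** Take
$$\varepsilon(D)=\frac12\sum_{j\ge1}\frac1{j!}\Big(1-\frac D{j!}\Big)_+.$$
This function is convex, strictly decreasing, positive, below one, and tends to zero. Put $c_0=\lambda/(2\Delta)$. For a large integer $J$, let $n=J!$ and $p=c_0/n^2$.

Fix $\eta$ as in Step 1. For large $J$, we have $p<1$, $pn\le\eta$, and $\min\{r(D),\eta\}\ge p(n-D)_+$. For any infinite feasible allocation, put $z_t=\min\{1,D_t/n\}$. Then (9) gives
$$R_T\ge(1-\eta)\Delta n\Big[z_{T+1}+p\sum_{t\le T}(1-z_t)\Big].$$
Draw $T$ with $\Pr(T=t)=p(1-p)^{t-1}$. The second term in brackets has mean $1-\mathbb Ez_T$, and $z_{T+1}\ge z_T$. Hence $\mathbb ER_T\ge(1-\eta)\Delta n$.

Choosing $D=(J-1)!$ or $D=J!$ in the definition of $V$ gives
$$V(T)/\Delta\le(J-1)!+n\min\{1,pT\}+Tc_0\sum_{j>J}1/j!.$$
The last term has mean at most $2n/(J+1)$. As $J\to\infty$, the variable $pT$ converges in distribution to a unit exponential. Thus $\mathbb EV(T)\le\Delta n(1-1/\mathrm e+o(1))$.

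Suppose $\limsup R_T/R_T^*<\varrho$. By part (1), there is a constant $K'$ with $R_T\le\varrho V(T)+K'$ for all $T$. Take expectations, divide by $\Delta n$, and let $J\to\infty$. This gives $1-\eta\le\varrho(1-1/\mathrm e)$. Letting $\eta\to0$ yields $\varrho\ge\mathrm e/(\mathrm e-1)$.

**Step 6: Part (3).** Under parity, $\varepsilon_t\to0$. By strict coverage, all creators are eventually active, and by (3) the human creators are those with $1-x<\kappa\varepsilon_t$. Therefore $h_t\sim\mu\kappa\varepsilon_t$ and $\ell_t\sim(\lambda+\mu\kappa\Delta)\varepsilon_t$. Since $D_t\to\infty$, summation gives
$$D_{T+1}\sim\mu\kappa E_{T+1},\qquad R_T\sim(1+s)\lambda E_{T+1}\sim(1+1/s)\Delta D_{T+1}. \tag{12}$$

Fix $\eta>0$. By (12), there is $K_\eta$ such that $\lambda E_{t+1}\le(1+\eta)\Delta D_{t+1}/s+K_\eta$ for all $t$. Given $D\ge0$, apply this at the last period up to $T$ with $D_t<D$, if one exists. There $D_{t+1}\le D+1$, and every later period has error at most $\varepsilon(D)$. Thus, uniformly in $D$,
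$$\lambda E_{T+1}\le(1+\eta)\Delta D/s+\lambda T\varepsilon(D)+O(1).$$
Choosing the $D$ that attains $V(T)$ and letting $\eta\to0$ gives
$$\limsup R_T/R_T^*\le(1+s)\max\{1/s,1\}=1+\max\{s,1/s\}.$$

Suppose $\varepsilon(D)\sim\varepsilon_0D^{-\alpha}$. Then $D_{t+1}^{1+\alpha}-D_t^{1+\alpha}\to(1+\alpha)\mu\kappa\varepsilon_0$, so
$$D_T\sim[(1+\alpha)\mu\kappa\varepsilon_0T]^{1/(1+\alpha)}.$$
The minimizer in $V(T)$ tends to infinity, and direct minimization gives
$$V(T)\sim(1+1/\alpha)\,\Delta\,(\alpha\lambda\varepsilon_0T/\Delta)^{1/(1+\alpha)}.$$
Together with (12), these yield (5). The right side of (5) tends to $1+s$ as $\alpha\to0$ and to $1+1/s$ as $\alpha\to\infty$. The curves $\varepsilon(D)=\tfrac12(1+D)^{-\alpha}$ therefore show that the supremum is $1+\max\{s,1/s\}$.

Finally, suppose $\varepsilon(D)=\varepsilon_0\mathrm e^{-kD}$. Then $\mathrm e^{kD_{t+1}}-\mathrm e^{kD_t}\to k\mu\kappa\varepsilon_0$, so $D_T\sim(\log T)/k$. Also $V(T)\sim\Delta(\log T)/k$. By (12), the ratio tends to $1+1/s$. $\square$
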